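\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TP}{\mathrm{TP}}

\title[Generic expansions and triangle-free graphs]{Generic Expansions,
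Triangle-Free Graphs and the Group Configuration Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be weakly minimal and let $R$ be a definable ternary relation whose
negation is fiber-algebraic. Mutchnik proved that the generic expansion $T^{R}$
of $T$, by a predicate or an equivalence relation constrained by $R$, is
$\TP_{2}$ and strictly $\NSOP_{4}$ if $\neg R$ comes from a group, and is
otherwise simple or $\NSOP_{1}$, respectively. We give a short proof. Types of
independent pairs in $T^{R}$ amalgamate along every triangle-free graph, and
they amalgamate along every graph exactly when no point of $\neg R$ is a line
of a group configuration. Each classification-theoretic assertion then follows
by choosing a graph. Neither Kim-independence nor Conant-independence is used.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Mutchnik (\cite{Mu22}), by which
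groups in a weakly minimal theory decide the place of certain unstable
expansions in the classification hierarchy. The groups come from Hrushovski's
\textit{group configuration theorem}, which we need only in rank one. Whenever
the indices $i, j, k$ occur together, $\{i,j,k\}=\{1,2,3\}$.

\begin{fact}[Hrushovski; see {\cite[\S 5.4]{P96}}, \cite{Bays15}]\label{gct}
In a stable theory $T$, let $a_{1}, a_{2}, a_{3}, b_{1}, b_{2}, b_{3}$ each have
$U$-rank one over $D$. Call $\{a_{1},a_{2},a_{3}\}$ and the three sets
$\{a_{i},b_{j},b_{k}\}$ \emph{lines} (Figure \ref{fig}). Suppose that each point
of a line is algebraic over $D$ and the other two, and that any three points
which do not form a line are independent over $D$. Then there are a set
$A \supseteq D$, independent from the six points over $D$, a connected group $G$
type-definable over $A$ in $T^{\mathrm{eq}}$, and independent generics
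$g_{1}, g_{2}$ of $G$ over $A$, such that $a_{1}, a_{2}, a_{3}$ are
interalgebraic over $A$ with $g_{1}, g_{2}, g_{1}\cdot g_{2}$, respectively.
\end{fact}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (-1.2,0) -- (0,2) -- (1.2,0);
\draw (-0.6,1) -- (1.2,0);
\draw (0.6,1) -- (-1.2,0);
\fill (0,2) circle (1.5pt) node[above] {$a_{1}$};
\fill (-0.6,1) circle (1.5pt) node[left] {$a_{2}$};
\fill (-1.2,0) circle (1.5pt) node[left] {$a_{3}$};
\fill (0,0.667) circle (1.5pt) node[below] {$b_{1}$};
\fill (0.6,1) circle (1.5pt) node[right] {$b_{2}$};
\fill (1.2,0) circle (1.5pt) node[right] {$b_{3}$};
\end{tikzpicture}
\caption{Six points and four lines.}\label{fig}
\end{figure}

Several classes of generic structures are known to skip over part of the
classification hierarchy. The basic example on the far side of the gap is the
generic triangle-free graph, which is $\SOP_{3}$ and $\NSOP_{4}$ (\cite{Sh96})
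and also $\TP_{2}$ (\cite{Che14}). Evans and Wong (\cite{EW09}) proved that the
$\omega$-categorical Hrushovski constructions with a control function are
$\SOP_{3}$ and $\NSOP_{4}$ unless they are simple. Conant (\cite{Co17}) proved
the same, together with $\TP_{2}$, for modular free amalgamation theories, and
Mutchnik (\cite{GFA}) extended these dichotomies using
\textit{Conant-independence}. The classes $\NSOP_{1}$, $\NSOP_{2}$ and
$\NSOP_{3}$ are now known to coincide, by theorems of Mutchnik (\cite{NSOP2})
and Chernikov (\cite{Che26}).

Generic expansions without constraints go back to Winkler (\cite{W75}). A
generic predicate preserves simplicity (\cite{CP98}), and generic functions
preserve $\NSOP_{1}$ (\cite{KR18}). The expansions of \cite{Mu22} carry one
constraint. Let $T$ be a complete $\LL$-theory with quantifier elimination, and
let $R$ be a definable ternary relation, whose parameters we name. In the
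\textit{predicate version}, $T_{R}$ adds to $T$ a unary predicate $P$ and says
that $R$ holds of any three distinct elements of $P$. In the
\textit{equivalence relation version}, $T_{R}$ adds an equivalence relation $E$
and says that $R$ holds of any three distinct elements of one class. The model
companion of $T_{R}$ is denoted $T^{R}$.

The relation $\neg R$ is \textit{fiber-algebraic} if each coordinate of each of
its points is algebraic over the other two. Say that $\neg R$ \textit{comes from
a group} if there are a set $A$ over which $R$ is definable, a rank-one group
$G$ type-definable over $A$, and points $(a_{1},a_{2},a_{3})$ of $\neg R$ and
$(g_{1},g_{2},g_{3})$ of the graph of multiplication in $G$, both of full rank
over $A$, such that each $a_{i}$ is interalgebraic with $g_{i}$ over $A$.

\begin{theorem}[{Mutchnik, \cite[Theorem 1.2]{Mu22}}]\label{main}
Suppose that $T$ is weakly minimal and $\neg R$ is fiber-algebraic. Then both
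versions of $T^{R}$ exist, and the following holds of all their completions.
\begin{enumerate}[(1)]
\item If $\neg R$ does not come from a group, then the predicate version is
simple and the equivalence relation version is $\NSOP_{1}$.
\item If $\neg R$ comes from a group, then both versions are $\TP_{2}$,
$\SOP_{3}$ and $\NSOP_{4}$. In particular they are neither simple nor
$\NSOP_{1}$.
\end{enumerate}
When $T$ is strongly minimal, the group may be taken to be definable.
\end{theorem}

The only earlier proof we know is the original one. It computes
Conant-independence in expansions of $\NSOP_{1}$ theories and proves a
witnessing property for them, using the work of Kaplan and Ramsey on
Kim-independence (\cite{KR20}, \cite{KR21}). It then applies three theorems of
\cite{GFA}, which give $\NSOP_{4}$ and the alternatives ``simple or $\TP_{2}$''
and ``$\NSOP_{1}$ or $\SOP_{3}$''. Finally it decides between the alternatives
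using the independence theorems of \cite{CP98} and \cite{KR18} and a reduction
to rank one. Today the second alternative could be quoted from \cite{NSOP2} and
\cite{Che26}, but that would not give $\TP_{2}$ or $\NSOP_{4}$.

We use none of these results. In their place is one amalgamation statement,
Proposition \ref{glue}, which lets us treat $T^{R}$ like the generic
triangle-free graph. To see where triangles come from, let $\neg R$ be $x+y=z$
in a vector space: then $P(u-v)$, $P(v-w)$ and $P(u-w)$ cannot all hold if the
three differences are distinct. Amalgamation along a $4$-cycle gives
$\NSOP_{4}$. Without a group, amalgamation along a triangle gives the
independence theorem. With a group, some triangle of types is inconsistent, and
two explicit triangle-free graphs give $\SOP_{3}$ and $\TP_{2}$. Beyond basic
stability theory and Fact \ref{gct}, we quote only that weakly minimal theories
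are nfcp, and the usual criteria for simplicity and $\NSOP_{1}$. The original
proof also needs these, or variants of them.

Several ingredients are not new. From \cite{Mu22} we keep the use of nfcp to
axiomatize $T^{R}$, the relation $\ind^{T}$, the use of least subsets of a basis,
and the idea that group configurations are the obstructions to the independence
theorem. Lemma \ref{rigid} is a form of an argument of Chatzidakis and Pillay,
which is used for the same purpose in \cite{Mu22}. The graphs in Corollary
\ref{classif} are tripartite forms of the familiar witnesses in the generic
triangle-free graph. Obtaining $\NSOP_{4}$ from a $4$-cycle, and $\SOP_{3}$ from
a failure of the independence theorem, is also the pattern of \cite{EW09} and of
\cite{Co17}, which builds on unpublished work of Patel. What is new is
Proposition \ref{glue} for arbitrary graphs, and the outright inconsistent
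triangle of Proposition \ref{bad}. Together they make the general theory
unnecessary.

Section 2 constructs $T^{R}$ and describes its types. Section 3 proves the
amalgamation statement and its consequences. Section 4 brings in groups and
proves Theorem \ref{main}.

The hypotheses of the theorem are in force throughout, and the two versions are
treated together. Rank, $\acl$ and forking independence $\ind$ always refer to
$T$. By weak minimality, $\acl$ is a pregeometry on the home sort and $\ind$ is
its notion of independence. A \textit{closed} set is an algebraically closed
subset of the home sort. The symbols $\tp$ and $\equiv$ refer to $T^{R}$ unless
they are marked with $\LL$.

\section{The model companion}

This section is a condensed form of arguments in \cite[\S 2]{Mu22}, included to
make the proof complete.

A three-element set is \textit{forbidden} if it satisfies $\neg R$ in some
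order. So each point of a forbidden triple is algebraic over the other two. A
set is \textit{monochromatic} if it is contained in $P$, or in one $E$-class. A
\textit{coloring} of a subset $X$ of a model of $T$ is an interpretation on $X$
of $P$, or of $E$ as an equivalence relation, with no monochromatic forbidden
triple. The models of $T_{R}$ are thus the colored models of $T$.

A coloring extends \textit{trivially} to any larger set: leave the new points
out of $P$, or put each in a class of its own. Two interpretations that agree on
the intersection of their domains are both extended by their \textit{free
amalgam}, namely their union, or the equivalence relation it generates.

\begin{fact}[\cite{Ga05}; see \cite{CL20} and {\cite[\S II.4]{Sh90}}]
\label{nfcp}
A weakly minimal theory is nfcp. That is, for every finite set $\Delta$ of
formulas $\delta(\bar{x},\bar{y})$ there is $n$ such that every $n$-consistent
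set of instances $\delta(\bar{x},\bar{b})$, $\delta\in\Delta$, is consistent.
\end{fact}

\begin{proposition}\label{mc}
The model companion $T^{R}$ exists.
\end{proposition}

\begin{proof}
Since $T$ eliminates quantifiers, $T_{R}$ is inductive, and we need only
axiomatize its existentially closed models. Let $\psi(\bar{x},\bar{y})$ be an
$\LL$-formula, and let $\eta(\bar{x},\bar{y})$ describe an interpretation of $P$
or $E$ on the set of variables $\bar{x}\bar{y}$. Let $M\models T_{R}$, and let
$\bar{m}\in M$ be a tuple of distinct elements satisfying the $\bar{y}$-part of
$\eta$. Give $M\sqcup\bar{x}$ the free amalgam of $M$ and
$\eta(\bar{x},\bar{m})$. Let $\Sigma(\bar{x})$ be the set of $\LL(M)$-formulas
saying that $\psi(\bar{x},\bar{m})$ holds, that the coordinates of $\bar{x}$ are
distinct and lie outside $M$, and that no monochromatic triple of
$M\sqcup\bar{x}$ is forbidden. These are instances of finitely many
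$\LL$-formulas, with parameters ranging over sets definable in the colored
structure $M$ uniformly in $\bar{m}$. So by Fact \ref{nfcp} the following is a
first-order axiom:
\begin{center}
for all such $\bar{m}$, if $\Sigma$ is consistent then
$\exists\bar{x}\,(\psi\wedge\eta)(\bar{x},\bar{m})$.
\end{center}

An existentially closed $M$ satisfies it: realize $\Sigma$ by $\bar{a}$ in an
$\LL$-elementary extension, color $M\bar{a}$ by the free amalgam, and extend
trivially. Conversely, suppose that $M$ satisfies all these axioms, and that a
quantifier-free formula over $\bar{m}\in M$ has a solution $\bar{a}$ in a model
of $T_{R}$ extending $M$. Add to $\bar{a}$ the values of the terms in the
formula, move the coordinates lying in $M$ to $\bar{m}$, and delete repetitions.
In the equivalence relation version, enlarge $\bar{m}$ to meet every class that
meets both $\bar{a}$ and $M$. The formula now follows from some $\psi\wedge\eta$
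true of $\bar{a}\bar{m}$, and $\bar{a}$ realizes the corresponding $\Sigma$. So
the formula has a solution in $M$.
\end{proof}

Fix a monster model $\MM$ of an arbitrary completion of $T^{R}$. Its reduct
serves as a monster model of $T$. From now on $M$ denotes a small elementary
submodel of $\MM$, and sets and tuples are small.

\begin{lemma}\label{qe}\leavevmode
\begin{enumerate}[(a)]
\item An $\LL$-elementary bijection $f$ between closed subsets of $\MM$ that
preserves the coloring is elementary.
\item For all $a, B, C$ there is $a'\equiv_{C}a$ with $a'\ind_{C}B$.
\item Let $\chi$ be any coloring of a set $X\supseteq M$ that extends the
coloring of $M$. Then some $\LL$-elementary map $X\to\MM$ over $M$ carries
$\chi$ to the coloring of $\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N_{1},N_{2}\prec\MM$ contain the domain and range of $f$. Embed their
reducts in a model of $T$ so that $f$ becomes the identity on a closed set $C$
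and $N_{1}\ind_{C}N_{2}$. Then $N_{1}\cap N_{2}=C$. A forbidden triple in
$N_{1}\cup N_{2}$ has two points, and hence all three, in one of the two models.
So the free amalgam of their colorings is a coloring. Extend it trivially, and
embed the resulting model of $T_{R}$ in some $N\models T^{R}$. By model
completeness $N_{1},N_{2}\prec N$, so $f$ is elementary.

(b) Apply the same construction to two copies of a model containing $aBC$, with
$f$ the identity on $\acl(C)$. Embed $N$ in $\MM$ over $N_{2}$, and let $a'$ be
the image of the copy of $a$ in $N_{1}$.

(c) Extend $\chi$ trivially to a model of $T$, and embed that in some
$N\models T^{R}$. Then $M\prec N$, so $N$ embeds in $\MM$ over $M$.
\end{proof}

\section{Amalgamation along graphs}

We first recall the dividing lines. Formulas may have parameters; as usual, this
does not affect which theories have the properties.

\begin{definition}
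A theory is $\SOP_{n}$, for $n\geq3$, if some formula $\varphi(x,y)$ has an
infinite chain, meaning that $\models\varphi(c_{s},c_{t})$ for all $s<t<\omega$,
while $\varphi(x_{1},x_{2})\wedge\dots\wedge\varphi(x_{n},x_{1})$ is
inconsistent. It is $\TP_{2}$ if there is an array of formulas
$\{\varphi(x,c_{n,s})\}_{n,s<\omega}$ in which any two formulas from one row are
inconsistent, while $\{\varphi(x,c_{n,f(n)})\}_{n<\omega}$ is consistent for
each $f\in\omega^{\omega}$.
\end{definition}

Simple theories are $\NSOP_{1}$, and $\NSOP_{1}$ theories are $\NSOP_{3}$
(\cite{DS04}). Otherwise, simplicity and $\NSOP_{1}$ enter only through the
following criteria. A ternary relation $\ind^{*}$ satisfies the
\textit{independence theorem} if, whenever $M$ is a model,
$a_{1}\equiv_{M}a_{2}$, $a_{1}\ind^{*}_{M}b_{1}$, $a_{2}\ind^{*}_{M}b_{2}$ and
$b_{1}\ind^{*}_{M}b_{2}$, there is $a\ind^{*}_{M}b_{1}b_{2}$ with
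$a\equiv_{Mb_{1}}a_{1}$ and $a\equiv_{Mb_{2}}a_{2}$.

\begin{fact}[{Kim and Pillay, \cite[Theorem 4.2]{KP97}}]\label{KP}
A complete theory is simple if it has an invariant ternary relation with
symmetry, transitivity (in both directions), finite character, local character,
extension (as in Lemma \ref{qe}(b)) and the independence theorem.
\end{fact}

\begin{fact}[{Chernikov and Ramsey, \cite[Theorem 5.7]{CR16}}]\label{CR}
A complete theory is $\NSOP_{1}$ if the following holds over every model $M$.
Whenever $a_{1}b_{1}\equiv_{M}a_{2}b_{2}$ and the types $\tp(b_{1}/Ma_{1})$,
$\tp(b_{2}/Ma_{2})$ and $\tp(b_{2}/Mb_{1})$ are finitely satisfiable in $M$,
there is $a$ with $a\equiv_{Mb_{1}}a_{1}$ and $a\equiv_{Mb_{2}}a_{2}$.
\end{fact}

We return to $T^{R}$. In the predicate version let $\ind^{T}$ be $\ind$. In the
equivalence relation version, write $a\ind^{T}_{M}b$ if $a\ind_{M}b$ and every
class that meets both $\acl(Ma)$ and $\acl(Mb)$ meets $M$. In both versions
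$\ind^{T}$ is symmetric.

\begin{lemma}\label{coheir}
If $\tp(a/Mb)$ is finitely satisfiable in $M$, then $a\ind^{T}_{M}b$.
\end{lemma}

\begin{proof}
The $\LL$-type is also finitely satisfiable, so $a\ind_{M}b$. Suppose that
$E(c,d)$ with $c\in\acl(Ma)$ and $d\in\acl(Mb)$. Choose an $\LL(M)$-formula
$\alpha(u,x)$ true of $(c,a)$ that has finitely many solutions $u$ for every
$x$, and let $\beta(v)$ isolate $\tp(d/Mb)$. The formula
$\exists uv\,(\alpha(u,x)\wedge\beta(v)\wedge E(u,v))$ holds of $a$, hence of a
tuple from $M$, and then the witness $u$ is in $M$. So a conjugate of $d$ over
$M$ is equivalent to an element of $M$, and therefore so is $d$.
\end{proof}

We now isolate the obstruction to amalgamation. It concerns $T$ and $R$ alone.

\begin{definition}
An \textit{$R$-configuration} over $D$ consists of a forbidden triple
$\{a_{1},a_{2},a_{3}\}$ and elements $b_{1},b_{2},b_{3}$ algebraically
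independent over $D$, such that for each $i$
\[
a_{i}\in\acl(Db_{j}b_{k})\setminus(\acl(Db_{j})\cup\acl(Db_{k})).
\]
\end{definition}

If $B$ is algebraically independent over $C$ and $U,V\subseteq B$, then
$\acl(CU)\cap\acl(CV)=\acl(C\cup(U\cap V))$. So for $a\in\acl(CB)$ there is a
least finite $U\subseteq B$ with $a\in\acl(CU)$, the \textit{support} of $a$.
Our graphs are undirected, with no loops and no isolated vertices.

\begin{lemma}\label{triangle}
Let $\Gamma$ be a graph, and let $(A_{v})_{v\in\Gamma}$ be closed sets that
contain $C$ and are independent over $C$. For an edge $e=uv$ put
$A_{e}=\acl(A_{u}A_{v})$. Suppose that some forbidden triple lies in
$\bigcup_{e}A_{e}$ but in no single $A_{e}$. Then $\Gamma$ contains a triangle,
and there is an $R$-configuration.
\end{lemma}

\begin{proof}
Let $B_{v}$ be a basis of $A_{v}$ over $C$, and let $B=\bigcup_{v}B_{v}$. Let
the triple be $\{a_{1},a_{2},a_{3}\}$, with $a_{i}\in A_{e_{i}}$, and let
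$S_{i}\subseteq B$ be the support of $a_{i}$. By fiber-algebraicity, each
$S_{i}$ is contained in the union of the other two.

Since the triple is not contained in $A_{e_{i}}$, some
$b_{i}\in S_{1}\cup S_{2}\cup S_{3}$ belongs to $B_{v_{i}}$ for a vertex
$v_{i}\notin e_{i}$. Then $b_{i}\notin S_{i}$, so $b_{i}\in S_{j}\cap S_{k}$,
and so $v_{i}\in e_{j}\cap e_{k}$. It follows that $v_{1},v_{2},v_{3}$ are
distinct and span a triangle with edges $e_{1},e_{2},e_{3}$. Moreover $S_{i}$
contains $b_{j}$ and $b_{k}$ but not $b_{i}$, so the $a_{i}$ and $b_{i}$ form an
$R$-configuration over $C\cup(B\setminus\{b_{1},b_{2},b_{3}\})$.
\end{proof}

\begin{definition}
A \textit{system} over $M$ on a graph $\Gamma$ consists of a complete type
$p_{v}(x_{v})$ over $M$ for each vertex $v$, and for each edge $e=uv$ a complete
type $p_{e}(x_{u},x_{v})\supseteq p_{u}\cup p_{v}$ over $M$ of a pair that is
$\ind^{T}$-independent over $M$. A \textit{realization} of the system is a
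realization of $\bigcup_{e}p_{e}$.
\end{definition}

\begin{proposition}\label{glue}
Suppose that $\Gamma$ is triangle-free, or that there is no $R$-configuration.
Then every system over $M$ on $\Gamma$ is realized by a family that is
$\ind$-independent over $M$.
\end{proposition}

\begin{proof}
We may assume that the realizations of $p_{v}$ enumerate closed sets containing
$M$. Indeed, first extend each $p_{v}$ to the type of such an enumeration, and
then extend the two halves of a realization of each $p_{e}$ accordingly.

By Lemma \ref{qe}(b), choose $A_{v}\models p_{v}$ independent over $M$. Define
$A_{e}$ as above, and let $X=\bigcup_{e}A_{e}$. For $e=uv$, stationarity in $T$
shows that $A_{u}A_{v}$ realizes the $\LL$-part of $p_{e}$. So we can transport
the coloring of the closure of a realization of $p_{e}$, by an $\LL$-elementary
map, to a coloring $\chi_{e}$ of $A_{e}$ that agrees with that of $\MM$ on
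$A_{u}$ and on $A_{v}$. For distinct edges $e$ and $e'$, the set
$A_{e}\cap A_{e'}$ is $A_{v}$ if they share a vertex $v$, and is $M$ otherwise.
Thus the $\chi_{e}$ agree on overlaps.

They have a common extension $\chi$ to $X$. In the predicate version, take the
union. In the equivalence relation version, a class of $\chi_{e}$ that misses
$M$ meets at most one of $A_{u}$ and $A_{v}$, by the definition of $\ind^{T}$.
So for each class there is a least set among $M,A_{u},A_{v},A_{e}$ that it
meets. Label the points of the class by its intersection with that set. A point
of $A_{v}$ receives the same label from every edge at $v$, and a point of $M$
from every edge. Let $\chi$ be equality of labels.

By Lemma \ref{triangle}, every forbidden triple in $X$ lies in a single $A_{e}$,
so $\chi$ is a coloring. Move $X$ by Lemma \ref{qe}(c) so that $\chi$ becomes
the coloring of $\MM$. By Lemma \ref{qe}(a), the images of the $A_{v}$ realize
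every $p_{e}$.
\end{proof}

\begin{corollary}\label{classif}\leavevmode
\begin{enumerate}[(1)]
\item $\mathrm{Th}(\MM)$ is $\NSOP_{4}$.
\item If there is no $R$-configuration, then $\mathrm{Th}(\MM)$ is $\NSOP_{1}$,
and in the predicate version it is simple.
\item If some system on a triangle has no realization, then $\mathrm{Th}(\MM)$
is $\SOP_{3}$ and $\TP_{2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $(c_{s})_{s<\omega}$ be a chain for $\varphi(x,y)$, and let $M$ contain
the chain and the parameters of $\varphi$. Let $q$ be the global limit type of
the $c_{s}$ along a nonprincipal ultrafilter. Take $b\models q|_{M}$ and
$a\models q|_{Mb}$. Then $\varphi(c_{s},b)$ holds for every $s$, so
$\varphi(a,b)$ holds. Also $a\equiv_{M}b$, and $a\ind^{T}_{M}b$ by Lemma
\ref{coheir}. Placing $\tp(ab/M)$ on each pair $(x_{n},x_{n+1})$,
$n\in\mathbb{Z}/4$, gives a system on a $4$-cycle. By Proposition \ref{glue} it
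is realized, so $\varphi$ has a $4$-cycle.

(2) Suppose that $a_{1}\equiv_{M}a_{2}$, $a_{1}\ind^{T}_{M}b_{1}$,
$a_{2}\ind^{T}_{M}b_{2}$ and $b_{1}\ind^{T}_{M}b_{2}$. The types of these three
pairs form a system on a triangle. Proposition \ref{glue} and an automorphism
give $a\ind_{M}b_{1}b_{2}$ with $a\equiv_{Mb_{1}}a_{1}$ and
$a\equiv_{Mb_{2}}a_{2}$. By Lemma \ref{coheir} and Fact \ref{CR}, the theory is
$\NSOP_{1}$. In the predicate version we have just proved the independence
theorem for $\ind$. Extension is Lemma \ref{qe}(b), and the other hypotheses of
Fact \ref{KP} are inherited from $T$.

(3) Let the system be over $M$, with types $p_{i}$ and $p_{i,i+1}$, indices
being read modulo $3$. By compactness there are $\varphi_{i}\in p_{i,i+1}$ such
that
\begin{equation}\label{star}
\varphi_{1}(x,y)\wedge\varphi_{2}(y,z)\wedge\varphi_{3}(z,x)
\text{ is inconsistent.}\tag{$*$}
\end{equation}
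Any tripartite graph carries a system, with $p_{i}$ on the vertices of part $i$
and $p_{i,i+1}$ on the edges between parts $i$ and $i+1$. If the graph is
triangle-free, this system is realized, and we identify each vertex with the
tuple realizing it.

For $\SOP_{3}$, let part $i$ be $\{c_{i}^{n}:n<\omega\}$, and join $c_{i}^{n}$
to $c_{i+1}^{m}$ when $n<m$. A triangle would give $n_{1}<n_{2}<n_{3}<n_{1}$, so
there is none. The triples $(c_{1}^{n},c_{2}^{n},c_{3}^{n})$ then form an
infinite chain for
\[
\rho(\bar{x},\bar{y})=\varphi_{1}(x_{1},y_{2})\wedge\varphi_{2}(x_{2},y_{3})
\wedge\varphi_{3}(x_{3},y_{1}).
\]
If $\bar{x},\bar{y},\bar{z}$ were a $3$-cycle for $\rho$, then
$x_{1},y_{2},z_{3}$ would contradict \eqref{star}.

For $\TP_{2}$, let the three parts be $\{a_{f}:f\in\omega^{\omega}\}$,
$\{b_{n,s}:n,s<\omega\}$ and $\{c_{n,s}:n,s<\omega\}$. Join $a_{f}$ to
$b_{n,f(n)}$ and $c_{n,f(n)}$ for all $n$, and join $b_{n,s}$ to $c_{n,t}$ when
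$s\neq t$. No two neighbors of $a_{f}$ are adjacent, so there is no triangle.
Consider the array of formulas
$\varphi_{1}(x,b_{n,s})\wedge\varphi_{3}(c_{n,s},x)$. The path $f$ is realized
by $a_{f}$. Two formulas from one row are inconsistent by \eqref{star}, since
$\varphi_{2}(b_{n,s},c_{n,t})$ holds for $s\neq t$.
\end{proof}

\section{The group configuration theorem}

It remains to show that an $R$-configuration yields a triangle with no
realization, and that $R$-configurations correspond to groups. The first lemma
says that the choice of conjugates of the $a_{i}$ is immaterial; compare the
proof of \cite[Theorem 3.7]{CP98}. Closed sets are regarded as tuples, with
fixed enumerations.

\begin{lemma}\label{rigid}
Let $(\bar{a},\bar{b})$ be an $R$-configuration over $M$, and put
$B_{i}=\acl(Mb_{i})$. Suppose that $B'_{1},B'_{2},B'_{3}$ are independent over
$M$ and that $a'_{i}B'_{j}B'_{k}\equiv^{\LL}_{M}a_{i}B_{j}B_{k}$ for each $i$.
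Then $\{a'_{1},a'_{2},a'_{3}\}$ is forbidden.
\end{lemma}

\begin{proof}
By stationarity we may assume that $B'_{i}=B_{i}$ for each $i$. It is enough to
show that $\{a_{1},a_{2},a'_{3}\}$ is forbidden, for then we again have an
$R$-configuration, and can replace $a_{2}$ and $a_{1}$ in the same way.

Let $F(x,y,z)$ say that $\{x,y,z\}$ is a forbidden triple. Choose an
$\LL(B_{2})$-formula $\alpha(x,w)$ true of $(a_{1},b_{3})$ and an
$\LL(B_{1})$-formula $\beta(y,w)$ true of $(a_{2},b_{3})$, each with finitely
many solutions for every value of $w$. If $F(a_{1},a_{2},a'_{3})$ fails, then
$b_{3}$ satisfies
\[
\exists xy\,\big(\alpha(x,w)\wedge\beta(y,w)\wedge F(x,y,a_{3})\wedge
\neg F(x,y,a'_{3})\big).
\]
The parameters of this formula lie in $\acl(B_{1}B_{2})$, which is independent
from $b_{3}$ over $M$. As $T$ is stable, the formula has a solution $w\in M$.
The witnesses $x$ and $y$ then lie in $B_{2}$ and $B_{1}$, which contradicts
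$a_{3}\equiv^{\LL}_{B_{1}B_{2}}a'_{3}$.
\end{proof}

The lemma applies only to independent triples, whereas a realization of a system
on a triangle need only be pairwise independent. We get around this by using
three copies of $b_{1}$.

\begin{proposition}\label{bad}
If there is an $R$-configuration, then some system on a triangle has no
realization.
\end{proposition}

\begin{proof}
Choose $M$ containing the base of the configuration. Passing to a nonforking
extension in $T$, we get an $R$-configuration $(\bar{a},\bar{b})$ over $M$. Put
$B_{i}=\acl(Mb_{i})$. In the equivalence relation version, write $P$ for the
class of some fixed element of $M$.

Let $B_{1}^{s}a_{2}^{s}a_{3}^{s}$, for $s=1,2,3$, be realizations of
$\tp_{\LL}(B_{1}a_{2}a_{3}/B_{2}B_{3})$ that are independent over $B_{2}B_{3}$,
and let $b_{1}^{s}\in B_{1}^{s}$ correspond to $b_{1}$. Put
\begin{align*}
A_{1}&=\acl(B_{1}^{1}B_{1}^{2}B_{1}^{3}), & A_{2}&=B_{2}, & A_{3}&=B_{3},\\
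I_{1}&=\{a_{1}\}, & I_{2}&=\{a_{2}^{1},a_{2}^{2},a_{2}^{3}\}, &
I_{3}&=\{a_{3}^{1},a_{3}^{2},a_{3}^{3}\}.
\end{align*}
The elements $b_{1}^{1},b_{1}^{2},b_{1}^{3},b_{2},b_{3}$ are algebraically
independent over $M$, and the supports of $a_{1}$, $a_{2}^{s}$, $a_{3}^{s}$ are
$\{b_{2},b_{3}\}$, $\{b_{1}^{s},b_{3}\}$, $\{b_{1}^{s},b_{2}\}$. So $I_{i}$ is
algebraically independent over $M$ and is contained in
$\acl(A_{j}A_{k})\setminus(A_{j}\cup A_{k})$.

Color $\acl(A_{j}A_{k})$ by starting from $M$, adding $I_{i}$ to $P$, and
extending trivially. This is a coloring, because every forbidden triple in
$M\cup I_{i}$ lies in $M$. By Lemma \ref{qe}(a) and (c), it determines a
complete type $p_{jk}$ over $M$ extending $\tp_{\LL}(A_{j}A_{k}/M)$. On
$A_{j}\cup A_{k}$ the coloring is the trivial extension of that of $M$. Hence
$p_{jk}$ is the type of an $\ind^{T}$-independent pair, and by Lemma \ref{qe}(a)
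the three types agree at the vertices. So they form a system on a triangle.

Suppose that $A'_{1},A'_{2},A'_{3}$ realizes it. For each $i$, the map
$A_{j}A_{k}\to A'_{j}A'_{k}$ then extends to an $\LL$-elementary map $f_{i}$
with $f_{i}(I_{i})\subseteq P(\MM)$. Since $A'_{2}A'_{3}$ has rank two over $M$,
the image in $A'_{1}$ of some $b_{1}^{s}$ lies outside $\acl(A'_{2}A'_{3})$. If
$B'_{1}$ is the image of the corresponding $B_{1}^{s}$, then
$B'_{1},A'_{2},A'_{3}$ are independent over $M$. By Lemma \ref{rigid},
$\{f_{1}(a_{1}),f_{2}(a_{2}^{s}),f_{3}(a_{3}^{s})\}$ is a forbidden triple in
$P(\MM)$, a contradiction.
\end{proof}

\begin{lemma}\label{group}
There is an $R$-configuration if and only if $\neg R$ comes from a group.
\end{lemma}

\begin{proof}
We work in $T^{\mathrm{eq}}$.

($\Rightarrow$) Let $(\bar{a},\bar{b})$ be an $R$-configuration over $D$,
indexed so that $\models\neg R(a_{1},a_{2},a_{3})$. Each of the six points has
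rank one over $D$. Each point of a line is algebraic over $D$ and the other two,
by fiber-algebraicity for $\{a_{1},a_{2},a_{3}\}$ and by exchange for
$\{a_{i},b_{j},b_{k}\}$. A triple that is not a line has one of the forms
$b_{1}b_{2}b_{3}$, $a_{i}b_{i}b_{j}$, $a_{i}a_{j}b_{i}$, $a_{i}a_{j}b_{k}$. In
each case we reach all of $b_{1},b_{2},b_{3}$ by completing lines, so the triple
has rank three over $D$ and is independent. Fact \ref{gct} now gives $A$ and
$G$. The group has rank one because $a_{1}$ does, and $\bar{a}$ has rank two
over $A$, the largest possible for a point of $\neg R$.

($\Leftarrow$) Let $A,G,\bar{a},\bar{g}$ be as in the definition, so that
$g_{1},g_{2}$ are independent generics and $g_{3}=g_{1}g_{2}$. Enlarging $A$
independently, we may assume that it is a model of $T$. The $a_{i}$ are pairwise
independent and nonalgebraic over $A$, so they are distinct and form a forbidden
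triple. Let $h\in G$ be generic over $A\bar{g}$, and put $d_{1}=h$,
$d_{2}=g_{3}h$, $d_{3}=g_{2}h$. Then
\[
g_{1}=d_{2}d_{3}^{-1},\qquad g_{2}=d_{3}d_{1}^{-1},\qquad
g_{3}=d_{2}d_{1}^{-1}.
\]
Thus $\bar{d}$ has rank three over $A$, and the $d_{i}$ are independent
generics. Choose closed sets $A_{i}\supseteq A$ of the home sort with
$d_{i}\in\dcl(A_{i})$. By stationarity we can choose them independent over $A$.
Then $a_{i}\in\acl(A_{j}A_{k})$. On the other hand
$a_{j}\notin\acl(A_{j}A_{k})$, because $d_{i}$ is algebraic over $Aa_{j}d_{k}$
but not over $A_{j}A_{k}$. So Lemma \ref{triangle}, with $\Gamma$ a triangle,
gives an $R$-configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The theory $T^{R}$ exists by Proposition \ref{mc}, and $\mathrm{Th}(\MM)$ was an
arbitrary completion of it. If $\neg R$ does not come from a group, then by
Lemma \ref{group} there is no $R$-configuration, and Corollary \ref{classif}(2)
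applies. If it does, then Lemma \ref{group}, Proposition \ref{bad} and Corollary
\ref{classif}(3) give $\SOP_{3}$ and $\TP_{2}$, and Corollary \ref{classif}(1)
gives $\NSOP_{4}$. Finally, a strongly minimal theory is totally transcendental,
and in such a theory every type-definable group is definable
(\cite[Chapter 5]{Poi01}).
\end{proof}

\begin{remark}
Some form of Fact \ref{gct} is implicit in the theorem itself. Suppose that six
elements of a model of $T$ satisfy its hypotheses. Name $D$, and let $\neg R$ be
a fiber-algebraic formula true of $\bar{a}$. The six elements form an
$R$-configuration, so $T^{R}$ is $\SOP_{3}$ by Proposition \ref{bad} and
Corollary \ref{classif}(3), neither of which involves groups. Theorem \ref{main}
then returns an infinite type-definable group.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bays15} M. Bays, \emph{The group configuration theorem}, expository
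notes, 2015.

\bibitem{CP98} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple
theories}, Ann. Pure Appl. Logic 95 (1998), 71--92.

\bibitem{Che14} A. Chernikov, \emph{Theories without the tree property of the
second kind}, Ann. Pure Appl. Logic 165 (2014), 695--723.

\bibitem{Che26} A. Chernikov, \emph{$\SOP_{2}=\SOP_{3}$}, arXiv:2608.13291,
2026.

\bibitem{CR16} A. Chernikov and N. Ramsey, \emph{On model-theoretic tree
properties}, J. Math. Log. 16 (2016). Numbering as in arXiv:1505.00454.

\bibitem{Co17} G. Conant, \emph{An axiomatic approach to free amalgamation},
J. Symb. Log. 82 (2017), 648--671.

\bibitem{CL20} G. Conant and M. C. Laskowski, \emph{Weakly minimal groups with a
new predicate}, J. Math. Log. 20 (2020).

\bibitem{DS04} M. D\v{z}amonja and S. Shelah, \emph{On
$\triangleleft^{*}$-maximality}, Ann. Pure Appl. Logic 125 (2004), 119--158.

\bibitem{EW09} D. M. Evans and M. W. H. Wong, \emph{Some remarks on generic
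structures}, J. Symb. Log. 74 (2009), 1143--1154.

\bibitem{Ga05} J. Gagelman, \emph{Stability in geometric theories}, Ann. Pure
Appl. Logic 132 (2005), 313--326.

\bibitem{KR20} I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur.
Math. Soc. 22 (2020), 1423--1474.

\bibitem{KR21} I. Kaplan and N. Ramsey, \emph{Transitivity of Kim-independence},
Adv. Math. 379 (2021).

\bibitem{KP97} B. Kim and A. Pillay, \emph{Simple theories}, Ann. Pure Appl.
Logic 88 (1997), 149--164.

\bibitem{KR18} A. Kruckman and N. Ramsey, \emph{Generic expansion and
Skolemization in $\NSOP_{1}$ theories}, Ann. Pure Appl. Logic 169 (2018),
755--774.

\bibitem{Mu22} S. Mutchnik, \emph{Generic expansions and the group configuration
theorem}, arXiv:2210.07524.

\bibitem{GFA} S. Mutchnik, \emph{Conant-independence and generalized free
amalgamation}, arXiv:2210.07527.

\bibitem{NSOP2} S. Mutchnik, \emph{On $\NSOP_{2}$ theories}, J. Eur. Math. Soc.
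28 (2026), 3475--3498.

\bibitem{P96} A. Pillay, \emph{Geometric Stability Theory}, Oxford University
Press, 1996.

\bibitem{Poi01} B. Poizat, \emph{Stable Groups}, American Mathematical Society,
2001.

\bibitem{Sh90} S. Shelah, \emph{Classification Theory and the Number of
Non-Isomorphic Models}, second edition, North-Holland, 1990.

\bibitem{Sh96} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure
Appl. Logic 80 (1996), 229--255.

\bibitem{W75} P. M. Winkler, \emph{Model-completeness and Skolem expansions}, in
Model Theory and Algebra, Lecture Notes in Math. 498, Springer, 1975, 408--463.

\end{thebibliography}

\end{document}
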